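\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\title{Complete conformal metrics with arbitrary bounded $Q$-curvature on domains of high even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We prove that in all sufficiently large even dimensions $n=2m$, every bounded smooth function on a smooth bounded domain $\Omega\subset\R^n$ is the $Q$-curvature of a complete metric $e^{2u}|dx|^2$ on $\Omega$. No sign condition is needed. In particular the conformal class of hyperbolic space contains complete metrics whose $Q$-curvature is a constant of sign opposite to the hyperbolic one, which in dimension two is excluded by the Bonnet--Myers theorem. We also show that every bounded solution of the prescribed $Q$-curvature equation is a limit of complete solutions. The lower bound on the dimension is not made explicit.
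\end{abstract}

\textsc{Keywords:} $Q$-curvature, complete metrics, polyharmonic functions, conformal geometry.

\section{Introduction and statement of the main theorems}

Let $n=2m$ and let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. For a given $Q\in C^\infty(\Omega)$, this paper is concerned with the equation
\begin{equation}\label{eq0}
(-\Delta)^m u=Qe^{nu}\quad\text{in }\Omega,
\end{equation}
coupled with the condition
\begin{equation}\label{compl}
\int_\gamma e^{u}\,|dx|=\infty\quad\text{for every curve $\gamma$ which leaves all compact subsets of }\Omega.
\end{equation}
Equation \eqref{eq0} says that the metric $g_u:=e^{2u}|dx|^2$ has $Q$-curvature $Q$ (see \cite{FG} for this notion), and \eqref{compl} says that $g_u$ is complete. The basic example is the hyperbolic metric on the unit ball $B^n$, given by
$$u(x)=\log\frac{2}{1-|x|^2},\qquad Q\equiv(-1)^m(n-1)!.$$
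Accordingly we say that $Q$ has the \emph{hyperbolic sign} if $(-1)^mQ>0$. The round sphere has $Q\equiv (n-1)!$, which is of the hyperbolic sign exactly when $m$ is even.

\medskip

Which functions $Q$ can occur in \eqref{eq0}-\eqref{compl}? When $m=1$, $Q$ is the Gaussian curvature and its sign is decisive. Large classes of negative functions can be prescribed on the disk (see \cite{AM}, \cite{BK}), whereas $Q\equiv 1$ is ruled out by the Bonnet--Myers theorem. For the scalar curvature in higher dimension the fundamental result is also of hyperbolic type.

\vspace{4mm}
\noindent{\bf Theorem A (C. Loewner and L. Nirenberg \cite{LN} 1974)}. {\it Every smooth bounded domain of $\R^n$, $n\ge3$, carries a complete conformal metric of constant negative scalar curvature.}
\vspace{4mm}

For the $Q$-curvature the complete metrics turn out to be much less rigid.

\vspace{4mm}
\noindent{\bf Theorem B (H.-Ch. Grunau, M. Ould Ahmedou and W. Reichel \cite{GOR} 2008)}. {\it For $n>4$ the conformal class of hyperbolic space contains a continuum of complete radial metrics with the same constant fourth order $Q$-curvature.}

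\vspace{4mm}
\noindent{\bf Theorem C (G. Li \cite{GLi} 2012)}. {\it On $B^4$ there are infinitely many asymptotically hyperbolic conformal metrics of constant $Q$-curvature.}
\vspace{4mm}

Some non-constant radial curvatures are also treated in \cite{GOR}, and operators of higher order $2k<n$ on hyperbolic space are studied in \cite{LLW}. On the whole of $\R^n$, M. Li and B. Ma \cite{LM} prescribe functions which are positive somewhere and decay faster than $|x|^{-n/2}$. In the opposite direction there are results of Bonnet--Myers type, under assumptions on the scalar curvature in dimension four \cite{JLW}, or on the total curvature:

\vspace{4mm}
\noindent{\bf Theorem D (M. Li \cite{MLi} 2024)}. {\it If $Q\ge1$ near infinity, then $\R^{2m}$ carries no complete conformal metric with $Q$-curvature $Q$ and finite total $Q$-curvature.}
\vspace{4mm}

One might expect that on a bounded domain, too, some condition on the sign of $Q$ has to survive. Indeed, if $\Omega=B^n$ and $(-1)^mQ\le 0$, the spherical averages of every solution to \eqref{eq0} are bounded from above (Proposition \ref{mean} below), which seems hard to reconcile with \eqref{compl}. To our knowledge no solution to \eqref{eq0}-\eqref{compl} on $B^n$ with a non-zero constant $Q$ of this sign has been found, in any dimension. We show that in high dimension there is no obstruction whatsoever among bounded functions.

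\begin{trm}\label{trm1} There is an integer $m_0$ such that for every $m\ge m_0$, every smooth bounded domain $\Omega\subset\R^{2m}$ and every bounded $Q\in C^\infty(\Omega)$, Problem \eqref{eq0}-\eqref{compl} has a smooth solution. In particular, for every $\lambda\in\R$ there is a complete conformal metric on $\Omega$ with $Q$-curvature identically equal to $\lambda$.
\end{trm}

Theorem \ref{trm1} will be deduced from the following density result.

\begin{trm}\label{trm2} Let $m\ge m_0$, let $\Omega$ and $Q$ be as in Theorem \ref{trm1}, and let $u_0$ be a bounded solution to \eqref{eq0}. Then there are smooth solutions $u_l$ to \eqref{eq0}-\eqref{compl} such that $u_l\to u_0$ in $C^\infty_{\loc}(\Omega)$.
\end{trm}

The integer $m_0$ comes from an approximation argument and we do not compute it. The dimensions $4\le n<2m_0$ are not settled here.

\medskip

The proof places a sequence of thin closed walls near $\de\Omega$, in such a way that crossing all of them costs infinite length. This general strategy is familiar from the constructions of complete minimal surfaces by Jorge and Xavier \cite{JX} and Nadirashvili \cite{Nad}. Our walls are rescaled copies of a periodic polyharmonic function on the half-plane, which decays at infinity and attains its maximum along an entire curve (Lemma \ref{profile}). It is only here that a large $m$ is essential. The heights are tuned so that the $k$-th wall has thickness at least of order $k^{-5/6}(\log k)^{-1/2}$, which is not summable, while the effect of the non-linear term of \eqref{eq0} on it is summable. An open book decomposition of $\de\Omega$ allows us to wrap the walls around the whole boundary.

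\section{Proof of Theorem \ref{trm2}}

After a dilation we can assume that $\Omega$ has diameter at most $1$. We set $d(x):=\dist(x,\de\Omega)$. The letters $C,c$ stand for positive constants which do not depend on the points or on the indices $k,l$ below, and $a\asymp b$ means $ca\le b\le Ca$. The next two lemmas are proved in Sections \ref{secprofile} and \ref{seckernel}.

\begin{lemma}\label{profile} There exist an integer $m_0\ge4$, a number $\ve>0$ and smooth functions $p(s,t)$, $r(s,t)$ on $\R\times[0,\infty)$, $2\pi$-periodic in $s$, such that
\begin{itemize}
\item[(i)] $\Delta^{m_0}p=0$ and $|\nabla^jp|\le C_je^{-t/2}$ for every $j\ge0$;
\item[(ii)] $p(s,0)=0$;
\item[(iii)] $0\le 1-p\le Cr^2$;
\item[(iv)] $r(s,\ve)\le-\frac12$ and $r(s,5\ve)\ge\frac12$.
\end{itemize}
\end{lemma}

From now on $m\ge m_0$. Every closed smooth manifold of odd dimension at least $7$ has an open book decomposition (\cite{Law}, \cite{Qui}; see \cite{Win} for the simply connected case). For $\de\Omega$ this means that there are a closed submanifold $Z\subset\de\Omega$ of codimension $2$ in $\de\Omega$ and a smooth submersion
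$$\varphi:\de\Omega\setminus Z\to\R/2\pi\mathbb{Z},$$
such that $Z$ has a tubular neighborhood $Z\times B^2$ in $\de\Omega$ on which $\varphi$ is the polar angle of $B^2$. For the ball one simply takes $\varphi=\arg(x_1+ix_2)$. Set $\rho(x):=\dist(x,Z)$, or $\rho\equiv1$ if $Z=\emptyset$. Then $d\le\rho\le1$ in $\Omega$, and on $\de\Omega\setminus Z$
\begin{equation}\label{phi}
\kappa:=|\nabla\varphi|\asymp\rho^{-1},\qquad|\nabla^j\varphi|\le C_j\rho^{-j}\quad\text{for }j\ge1.
\end{equation}
Let $X$ be the space of measurable functions on $\Omega$ for which
$$\|f\|_*:=\Big\|\frac{d^nf}{\eta}\Big\|_{L^\infty(\Omega)}<\infty,\qquad\text{where }\ \eta:=\Big(1+\log\frac\rho d\Big)^{-3/2}.$$
Notice that
\begin{equation}\label{eta}
(d/\rho)^{1/2}\le C\eta,\qquad d^n/\eta\le Cd.
\end{equation}
In particular $L^\infty(\Omega)\subset X$ continuously.

\begin{lemma}\label{kernel} There is a measurable function $K$ on $\Omega\times\Omega$ such that $(-\Delta)^mK(\cdot,y)=\delta_y$ in $\Omega$ for almost every $y$, and
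\begin{equation}\label{Kint}
\sup_{x\in\Omega}\int_\Omega|K(x,y)|\frac{\eta(y)}{d(y)^n}\,dy<\infty.
\end{equation}
\end{lemma}

By Fubini's theorem $\mathcal Kf(x):=\int_\Omega K(x,y)f(y)dy$ defines a bounded operator $\mathcal K:X\to L^\infty(\Omega)$ with $(-\Delta)^m\mathcal Kf=f$ in the sense of distributions. A bounded potential can be added without difficulty.

\begin{lemma}\label{inverse} For every $V\in L^\infty(\Omega)$ the operator $L:=(-\Delta)^m-V$ has a bounded linear right inverse $\mathcal R:X\to L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Fix a ball $B\supset\overline\Omega$ and extend all functions by zero to $B$. For $\psi\in C_c^\infty(B)$, $\lambda>0$ and $w=e^{\lambda x_1}\psi$, Poincar\'e's inequality gives
$$\|e^{\lambda x_1}\Delta\psi\|_{L^2}^2=\|(\Delta+\lambda^2)w\|_{L^2}^2+4\lambda^2\|\de_1w\|_{L^2}^2\ge c\lambda^2\|w\|_{L^2}^2 .$$
Iterating this $m$ times and fixing $\lambda$ large, we get $\|\psi\|_{L^2}\le C\|L\psi\|_{L^2}$. By the Riesz representation theorem there is then a bounded linear operator $\mathcal S$ on $L^2(B)$ with $L\mathcal Sf=f$ in $B$. Interior elliptic estimates and the embedding $W^{2m,2}_{\loc}\subset C^0$ give $\|\mathcal Sf\|_{L^\infty(\Omega)}\le C\|f\|_{L^2}$. It suffices to set $\mathcal Rf:=\mathcal Kf+\mathcal S(V\mathcal Kf)$.
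\end{proof}

\noindent\emph{Proof of Theorem \ref{trm2}.} We first construct polyharmonic functions $h_l$ which define complete metrics and for which $e^{nh_l}$ is close to $1$ in $X$. The solutions will then be bounded perturbations of $u_0+h_l$.

\medskip
\noindent\emph{Step 1: Coordinates near the boundary.} Fix $d_0>0$ so small that the signed distance from $\de\Omega$ and the nearest point projection $x\mapsto x'\in\de\Omega$ are smooth on the closed $2d_0$-neighborhood of $\de\Omega$. By \eqref{phi} we can fix $\bar t\in(0,1)$ with $\bar t/\kappa\le\min\{d_0,\rho/2\}$ on $\de\Omega\setminus Z$. On the open set
$$\Omega':=\{x\in\Omega:\ d(x)<2d_0,\ x'\notin Z,\ \kappa(x')d(x)<\bar t\,\}$$
define
$$s(x):=\varphi(x'),\qquad t(x):=\kappa(x')d(x),$$
and set $t:=\bar t$ on $\Omega\setminus\Omega'$. Then $t$ is continuous on $\Omega$. In $\Omega'$ we have $\rho(x)\asymp\rho(x')$, and in $\Omega\setminus\Omega'$ we have $d\ge c\rho$. Hence
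\begin{equation}\label{tdr}
t\asymp d/\rho\quad\text{in }\Omega.
\end{equation}
In $\Omega'$, \eqref{phi} gives $|\nabla^js|+|\nabla^jt|\le C_j\rho^{-j}$ for $j\ge1$. Writing $\kappa=\kappa(x')$, it also gives
$$\nabla s=\nabla\varphi(x')+O(\kappa t),\qquad\nabla t=\kappa\nabla d+O(\kappa t).$$
The two leading terms are orthogonal and have the same length $\kappa$. By the chain rule, for every smooth $f=f(s,t)$ which is $2\pi$-periodic in $s$,
\begin{equation}\label{chain}
\rho^n\big|\Delta^m[f(s(x),t(x))]\big|\le C\Big(|(\de_s^2+\de_t^2)^mf|+t|\nabla^nf|+\sum_{j=1}^{n-1}|\nabla^jf|\Big).
\end{equation}

\medskip
\noindent\emph{Step 2: The walls.} For $k\ge2$ set
$$N_k:=(k!)^4,\qquad A_k:=\log N_k-\tfrac13\log k,\qquad t_k:=\frac{k^2}{N_k}.$$
The sequence $A_k$ is increasing, $k\le A_k\le4k\log k$, and $t_k$ decreases to $0$. Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\bar t/4]$ and $\chi=0$ on $[\bar t/2,\infty)$. The functions
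$$v_k:=A_k\,\chi(t)\,p(N_ks,N_kt),$$
extended by zero outside $\Omega'$, are smooth in $\Omega$. Let $\tilde\rho$ be a smooth positive function on $\overline\Omega\setminus Z$ which equals $\rho$ near $Z$, so that $\tilde\rho\asymp\rho$ and $|\nabla^j\tilde\rho|\le C_j\rho^{1-j}$. For $l$ so large that $t_l\le\bar t/4$, define
$$U_l:=b_l+w_l,\qquad b_l:=\log\Big(1+\frac1{l\tilde\rho}\Big),\qquad w_l:=\sum_{k\ge l}v_k.$$
By Lemma \ref{profile}(i) the series converges in $C^\infty_{\loc}(\Omega)$, and $w_l$ is bounded on $\{t\ge t_*\}$ for every $t_*>0$. Moreover $U_l\to0$ in $C^\infty_{\loc}(\Omega)$ as $l\to\infty$.

Since $\Delta^mp=0$, \eqref{tdr} and \eqref{chain} yield, with $T:=N_kt$,
$$d^n|\Delta^mv_k|\le CA_kt^n\big(tN_k^n+N_k^{n-1}\big)e^{-T/2}=C\frac{A_k}{N_k}\big(T^{n+1}+T^n\big)e^{-T/2}\le C\frac{A_k}{N_k^{1/2}}\,t^{1/2}.$$
The numbers $A_kN_k^{-1/2}$ are summable. Since $b_l=\log(\tilde\rho+1/l)-\log\tilde\rho$, we also have $|\Delta^mb_l|\le C\rho^{-n}$. With \eqref{eta} we conclude that
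\begin{equation}\label{err}
\|\Delta^mU_l\|_*\le C.
\end{equation}

\medskip
\noindent\emph{Step 3: The size of $e^{nU_l}$.} We claim that
\begin{equation}\label{small}
\lim_{l\to\infty}\|e^{nU_l}-1\|_*=0.
\end{equation}
Consider the layer $\mathcal L_k:=\{t_{k+1}\le t\le t_k\}$, where $k\ge l$. Lemma \ref{profile}(i)-(ii) gives $|p(s,t)|\le Ct$. Hence on $\mathcal L_k$
$$\sum_{l\le j<k}|v_j|\le CA_kt_k\sum_{j<k}N_j\le CA_kt_kN_{k-1}=C\frac{A_k}{k^2}\le C.$$
For $j>k$ we have $N_jt\ge j^2$ on $\mathcal L_k$, so $|v_j|\le CA_je^{-j^2/2}$. Therefore
\begin{equation}\label{layer}
|w_l-v_k|\le C\quad\text{on }\mathcal L_k .
\end{equation}
Since $d\,e^{b_l}\le Cd/\rho\le Ct$ and $e^{A_k}=N_kk^{-1/3}$, we get on $\mathcal L_k$
$$d\,e^{U_l}\le Ct\,e^{v_k}=Ck^{-1/3}\,Te^{-A_k(1-p(N_ks,T))},\qquad T=N_kt\le k^2.$$
Fix $T_*$ such that $p(\cdot,T)\le\frac12$ for $T\ge T_*$. If $T\le T_*$, then $Te^{-A_k(1-p)}\le T_*$ because $p\le1$. If $T\ge T_*$, then $Te^{-A_k(1-p)}\le k^2e^{-A_k/2}\le C$. Thus $d\,e^{U_l}\le Ck^{-1/3}$ on $\mathcal L_k$. On the same set $\eta^{-1}\le C(k\log k)^{3/2}$. As $n\ge6$, using \eqref{eta} we find
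$$\frac{d^n}{\eta}|e^{nU_l}-1|\le Ck^{-2}(k\log k)^{3/2}+Ct_k\quad\text{on }\mathcal L_k,$$
and the right-hand side tends to $0$ as $l\to\infty$, uniformly for $k\ge l$.

On the remaining set $\{t\ge t_l\}$ we have $|w_l|\le C\sum_{k\ge l}A_ke^{-k^2/2}=o(1)$, whence
$$d^n|e^{nU_l}-1|\le d^ne^{nb_l}|e^{nw_l}-1|+\Big(\frac d{\tilde\rho}\Big)^n\big((\tilde\rho+1/l)^n-\tilde\rho^n\big)\le o(1)\Big(\frac d\rho\Big)^n,$$
with $o(1)\to0$ uniformly as $l\to\infty$. By \eqref{eta} this proves \eqref{small}.

\medskip
\noindent\emph{Step 4: Completeness of $g_{U_l}$.} In this step $l$ is fixed and the constants may depend on it, so that $e^{U_l}\ge c\rho^{-1}e^{w_l}$. Let $\gamma$ be a curve which leaves all compact subsets of $\Omega$.

If $\inf_\gamma t>0$, then $w_l$ is bounded on $\gamma$ and \eqref{tdr} gives $e^{U_l}\ge c/d$ on $\gamma$. Since $|\nabla d|\le1$ and $\inf_\gamma d=0$, the length of $\gamma$ is infinite.

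If $\inf_\gamma t=0$, then for all large $k$ the curve crosses the region $\{\ve\le N_kt\le5\ve\}$ from one side to the other. For large $k$ these regions are disjoint and contained in the corresponding layers $\mathcal L_k$. There the function $r_k:=r(N_ks,N_kt)$ satisfies $|\nabla r_k|\le CN_k/\rho$. By Lemma \ref{profile}(iv), the crossing contains an arc $\gamma_k$ along which $r_k$ stays in $[0,A_k^{-1/2}]$ and takes both extreme values. Lemma \ref{profile}(iii) and \eqref{layer} give $w_l\ge A_k-C$ on $\gamma_k$. Consequently
$$\int_{\gamma_k}e^{U_l}|dx|\ge c\,e^{A_k}\int_{\gamma_k}\frac{|dx|}{\rho}\ge c\,\frac{e^{A_k}}{N_kA_k^{1/2}}\ge\frac{c}{k^{5/6}(\log k)^{1/2}}.$$
Summing over $k$ we see that $\gamma$ has infinite length also in this case.

\medskip
\noindent\emph{Step 5: Polyharmonic correction.} Set
$$h_l:=U_l-\mathcal K\big((-\Delta)^mU_l\big).$$
Then $\Delta^mh_l=0$, and $|h_l-U_l|\le C$ by \eqref{err}. Since $\Delta^mU_l\to0$ pointwise, \eqref{Kint}, \eqref{err} and dominated convergence give $h_l\to0$ pointwise. The functions $h_l$ are polyharmonic and locally uniformly bounded, so $h_l\to0$ in $C^\infty_{\loc}(\Omega)$. On the other hand, by \eqref{eta},
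$$\frac{d^n}\eta|e^{nh_l}-1|\le C\|e^{nU_l}-1\|_*+Cd.$$
We use this bound and \eqref{small} near $\de\Omega$, and the locally uniform convergence away from $\de\Omega$, to obtain
$$\sigma_l:=\|e^{nh_l}-1\|_*\to0.$$

\medskip
\noindent\emph{Step 6: Conclusion.} Let $F:=Qe^{nu_0}\in L^\infty(\Omega)$, and let $\mathcal R$ be given by Lemma \ref{inverse} for $V=nF$. The function $u_0+h_l+\psi$ solves \eqref{eq0} provided that
$$\psi=\Phi_l(\psi):=\mathcal R\Big(F\big[(e^{nh_l}-1)e^{n\psi}+e^{n\psi}-1-n\psi\big]\Big).$$
There is a constant $C_1$ such that, on the ball $\{\|\psi\|_{L^\infty}\le\delta\}$ with $\delta\le1$, the map $\Phi_l$ is bounded by $C_1(\sigma_l+\delta^2)$ and has Lipschitz constant at most $C_1(\sigma_l+\delta)$. For $l$ large and $\delta=2C_1\sigma_l$ it is a contraction of this ball. Let $\psi_l$ be its fixed point and set
$$u_l:=u_0+h_l+\psi_l.$$
Then $u_l$ is a locally bounded solution to \eqref{eq0}, hence it is smooth. It converges to $u_0$ locally uniformly, and therefore in $C^\infty_{\loc}(\Omega)$ by elliptic estimates. Finally $u_l-U_l$ is bounded, so $u_l$ satisfies \eqref{compl} by Step 4. \hfill$\square$

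\subsection{Proof of Lemma \ref{profile}}\label{secprofile}

Write $z=s+it$. Let $\mathcal V$ be the space of functions on $\{t\ge0\}$ of the form
$$p=\re\sum_{j=0}^Jt^jf_j(e^{iz}),$$
where $J$ is arbitrary and each $f_j$ is holomorphic near the closed unit disk, with $f_j(0)=0$. Since $\de_{\bar z}^{J+1}\big(t^jf_j(e^{iz})\big)=0$, such a function satisfies (i) with any $m_0\ge J+1$. Moreover $\mathcal V$ is closed under multiplication by real polynomials in $t$. We look for $p\in\mathcal V$ satisfying (ii) and (iii).

\medskip
\noindent\emph{Step 1: The curve.} For $\ve>0$ small the map $\xi\mapsto\xi e^{-\ve(3+\xi)}$ is injective on $\{|\xi|<3/2\}$ and its image contains the closed unit disk. Hence the equation
$$e^{iz}=\xi e^{-\ve(3+\xi)},\qquad|\xi|<3/2,$$
defines $\xi$ as a holomorphic function of $e^{iz}$ near the closed unit disk, vanishing only at the origin. Introduce $r$, $\theta$ and $\tau$ by
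$$\xi=e^{-\ve r+i\theta},\qquad\tau:=\frac t\ve-3\in[-3,\infty).$$
Taking absolute values in the equation for $\xi$ we get
\begin{equation}\label{tau}
\tau=r+\re\xi=r+e^{-\ve r}\cos\theta.
\end{equation}
In particular $|\tau-r|\le3/2$, which gives (iv). We use $(r,\theta)$ as coordinates and set $\Sigma:=\{r=0\}$. On this curve $\xi=e^{i\theta}$, $\tau=\cos\theta$ and $\de_r\tau=1-\ve\cos\theta$.

\medskip
\noindent\emph{Step 2: Prescribing two data on $\Sigma$.} Let $\mathcal H$ be the space of real $2\pi$-periodic functions of $\theta$ which extend holomorphically to $\{|\im\theta|<1\}$. For $a\in\mathcal H$ with Fourier coefficients $\hat a_k$, the function $a^+(\xi):=\hat a_0+2\sum_{k\ge1}\hat a_k\xi^k$ is holomorphic for $|\xi|<e$, and $\re a^+(e^{i\theta})=a(\theta)$. Set
$$E:=2\tau\xi-\xi^2,\qquad\Lambda:=\tau-\tfrac12(\xi+\xi^{-1}).$$
Both $E$ and $\Lambda E^2$ are polynomials in $(\tau,\xi)$ divisible by $\xi$. Using $\de_r\xi=-\ve\xi$ we find
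$$E=1,\qquad\Lambda=0,\qquad\de_r\Lambda=1-\ve e^{-i\theta}\qquad\text{on }\Sigma.$$
Given $a,b\in\mathcal H$, define
\begin{equation}\label{ext}
\mathcal E(a,b):=\re\Big[Ea^+(\xi)+\Lambda E^2(1-\ve\xi)\,b_1^+(\xi)\Big],\qquad b_1:=\frac{b-\de_r\re[Ea^+]|_\Sigma}{1+\ve^2-2\ve\cos\theta}.
\end{equation}
For $\ve<1/e$ the denominator has no zeros in $\{|\im\theta|<1\}$, so $b_1\in\mathcal H$. It follows that $\mathcal E(a,b)\in\mathcal V$, and
$$\mathcal E(a,b)=a,\qquad\de_r\mathcal E(a,b)=b\qquad\text{on }\Sigma.$$

Call $p\in\mathcal V$ \emph{admissible} if $p=1$ and $\de_rp=0$ on $\Sigma$. For such $p$ the function
$$W_p:=(1-p)(1+r^{-2})$$
extends continuously across $\Sigma$ and tends to $1$ as $t\to\infty$, uniformly in $s$. Therefore (iii) holds as soon as $W_p>0$ everywhere.

\medskip
\noindent\emph{Step 3: Admissible functions vanishing on a line.} Let $\sigma\in\R$ with $|\sigma|\ge2$. On $\Sigma$ the function $(\tau-\sigma)^{-1}$ and its $r$-derivative are
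$$a=\frac1{\cos\theta-\sigma},\qquad b=-\frac{1-\ve\cos\theta}{(\cos\theta-\sigma)^2}.$$
They belong to $\mathcal H$ because $\cosh1<2$. Hence $p_\sigma:=(\tau-\sigma)\mathcal E(a,b)$ is admissible. For $\sigma=-3$ and for $\sigma\ge2$, it vanishes on the line $\{\tau=\sigma\}$ of our half-plane, and $W_{p_\sigma}>0$ on that line.

\medskip
\noindent\emph{Step 4: An admissible function which is below $1$ near $\Sigma$.} Choose a real polynomial $q$ so close to $(\tau^2+\frac12)^{-1}$ on $[-7,7]$ that
$$G(\tau,\theta):=q(\tau)+4\Big(1-\big(\tau^2+\tfrac12\big)q(\tau)\Big)\cos2\theta>0\quad\text{for }|\tau|\le7.$$
The averages in $\theta$ of $(\tau-\cos\theta)^2$ and of $(\tau-\cos\theta)^2\cos2\theta$ are $\tau^2+\frac12$ and $\frac14$. So $(\tau-\cos\theta)^2G$ has average $1$ for every $\tau$, and
$$1-(\tau-\cos\theta)^2G(\tau,\theta)=\sum_{k=1}^4q_k(\tau)\cos k\theta$$
for some real polynomials $q_k$ independent of $\ve$. Set
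$$\tilde p:=\sum_{k=1}^4q_k(\tau)\re\xi^k\in\mathcal V.$$
By \eqref{tau}, $\tilde p$ is given by a smooth function of $(r,\theta,\ve)$, which for $\ve=0$ equals $1-r^2G(r+\cos\theta,\theta)$. On $\Sigma$ its value is independent of $\ve$ and its $r$-derivative is affine in $\ve$. Hence on $\Sigma$ we have $\tilde p=1$ and $\de_r\tilde p=-\ve b_0$, where $b_0$ is a trigonometric polynomial independent of $\ve$. Then
$$p_*:=\tilde p+\ve\,\mathcal E(0,b_0)$$
is admissible. Formula \eqref{ext} defines $\mathcal E(0,b_0)$ as a function of $(r,\theta)$ on $\{|r|\le6\}$, and shows that it is bounded in $C^2$ there as $\ve\to0$. It follows that
$$\frac{1-p_*}{r^2}\to G(r+\cos\theta,\theta)>0\quad\text{uniformly on }\{|r|\le6\}.$$
We now fix $\ve$ small enough, and obtain $W_{p_*}>0$ for $-3\le\tau\le4$.

\medskip
\noindent\emph{Step 5: Conclusion.} We also have $W_{p_*}>0$ for all large $t$. The remaining values of $\tau$ lie in a compact subset of $[4,\infty)$, to which Step 3 applies. By compactness and a partition of unity in $t$, there are admissible functions $P_1=p_{-3},P_2,\dots,P_I$ and continuous, compactly supported functions $\beta_i\ge0$ on $[0,\infty)$ with the following properties:
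\begin{itemize}
\item $\sum_i\beta_i\le1$ and $\beta_1(0)=1$;
\item $W_{P_i}>0$ wherever $\beta_i(t)>0$;
\item $W_{p_*}>0$ wherever $\sum_i\beta_i(t)<1$.
\end{itemize}
Hence for some $\delta>0$
\begin{equation}\label{convex}
W_{p_*}+\sum_{i=1}^I\beta_i(t)(W_{P_i}-W_{p_*})\ge\delta\quad\text{on }\{t\ge0\}.
\end{equation}
Moreover $|W_{P_i}-W_{p_*}|\le Ce^{-t/2}$.

It is classical that polynomials multiplied by $e^{-t/2}$ are dense in $C_0([0,\infty))$. Indeed, if a finite measure annihilates them, its Laplace transform vanishes to infinite order at $1/2$, so the measure is zero. We can therefore choose polynomials $\tilde\beta_i$ with $\sup_t e^{-t/2}|\tilde\beta_i-\beta_i|$ arbitrarily small and, after adding small constants, with $\tilde\beta_i(0)=\beta_i(0)$. The function
$$p:=p_*+\sum_{i=1}^I\tilde\beta_i(t)(P_i-p_*)\in\mathcal V$$
is admissible, and \eqref{convex} gives $W_p\ge\delta/2$. This proves (iii). On $\{t=0\}=\{\tau=-3\}$ we have $p=p_{-3}=0$, which is (ii). \hfill$\square$

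\subsection{Proof of Lemma \ref{kernel}}\label{seckernel}

We correct the fundamental solution of $(-\Delta)^m$ by poles outside $\overline\Omega$, as is customary in approximation theorems of Runge type. Near $Z$ the poles are placed so that the resulting kernel is small on $Z$.

\medskip
\noindent\emph{Step 1: Choice of the poles.} Set $J:=4n+3$ and fix distinct numbers $\lambda_1,\dots,\lambda_J\in[\frac14,\frac12]$. Let $\rho_0\in(0,1)$ be small. For almost every $y\in\Omega$ we choose points $y_0=y,y_1,\dots,y_J$ and numbers $c_0=1,c_1,\dots,c_J$, depending measurably on $y$, such that:
\begin{itemize}
\item[(a)] $|c_j|\le C$, $|y_j-y|\le C_2d(y)$ and $\dist(y_j,\Omega)\ge cd(y)$ for $j\ge1$;
\item[(b)] $\sum_{j=0}^Jc_jP(y_j)=0$ for every polynomial $P$ of degree at most $2n+1$;
\item[(c)] if $\rho(y)<\rho_0$ and $z$ is the point of $Z$ nearest to $y$, then all vectors $y_j-z$ are normal to $Z$ at $z$ and have length $\rho(y)$.
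\end{itemize}
If $\rho(y)\ge\rho_0$, let $y'$ be the nearest boundary point, which is unique for almost every $y$, and set $y_j:=y'+\lambda_jd_0(y'-y)$. Lagrange interpolation on the line through $y$ and $y'$ provides constants $c_j$ satisfying (a) and (b).

If $\rho(y)<\rho_0$, let $\nu$ be the interior unit normal of $\de\Omega$ at $z$. Then $y=\Gamma(\vartheta_1)$ for some $|\vartheta_1|\le\pi/2$, where
$$\Gamma(\vartheta):=z+\rho(y)(\mathbf e\cos\vartheta+\nu\sin\vartheta)$$
and $\mathbf e\perp\nu$ is a unit vector normal to $Z$ at $z$. Let $\bar d$ be the signed distance from $\de\Omega$, positive in $\Omega$. Then $\bar d(\Gamma(\vartheta))/\rho(y)=\sin\vartheta+O(\rho_0)$ in $C^1$. For $\rho_0$ small this function has exactly one zero $\vartheta_0$ in $[-\frac\pi2,\frac\pi2]$. Moreover $|\vartheta_0|\le\frac1{10}$, and on this interval
$$c\,\rho(y)\le\frac{\bar d(\Gamma(\vartheta))}{\vartheta-\vartheta_0}\le C\rho(y).$$
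Thus $\alpha:=\vartheta_1-\vartheta_0\in(0,2)$ satisfies $\alpha\rho(y)\asymp d(y)$. We set
$$y_j:=\Gamma(\vartheta_0-\lambda_j\alpha),\qquad c_j:=-\prod_{1\le i\le J,\ i\ne j}\frac{\sin((1+\lambda_i)\alpha/2)}{\sin((\lambda_i-\lambda_j)\alpha/2)}.$$
Properties (a) and (c) are immediate. Property (b) is the interpolation formula with $J$ nodes for the trigonometric polynomial $P\circ\Gamma$, whose degree is at most $2n+1$.

\medskip
\noindent\emph{Step 2: Pointwise bounds.} Let $\gamma_m>0$ be defined by $(-\Delta)^m\log\frac1{|x|}=\gamma_m\delta_0$, and set
$$K(x,y):=\frac1{\gamma_m}\sum_{j=0}^Jc_j\log\frac1{|x-y_j|}.$$
Then $(-\Delta)^mK(\cdot,y)=\delta_y$ in $\Omega$. Write $R:=|x-y|$. By (a) we have $|x-y_j|\asymp R+d(y)$ for $x\in\Omega$ and $j\ge1$. Since $\sum_jc_j=0$, this gives
\begin{equation}\label{K1}
|K(x,y)|\le C+C\log\Big(1+\frac{d(y)}R\Big).
\end{equation}
For $R\ge2C_2d(y)$ we expand $\log|x-\cdot|$ at $y$ by Taylor's formula and use (b). Together with \eqref{K1} this yields
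\begin{equation}\label{K2}
|K(x,y)|\le C\Big(\frac{d(y)}R\Big)^{2n+2}\quad\text{for }R\ge\frac{d(y)}2.
\end{equation}
We claim that also
\begin{equation}\label{K3}
|K(x,y)|\le C\mu,\qquad\mu:=\rho(y)+\frac{\rho(x)}{\rho(y)},\qquad\text{for }R\ge\frac{d(y)}2.
\end{equation}
In view of \eqref{K2} we can assume that $\mu$ is small, so that (c) applies. Let $(\cdot)^\perp$ denote the projection onto the normal space of $Z$ at $z$, and let $\bar x\in Z$ be a point nearest to $x$. Then $|\bar x-z|\le2|x-z|$ and $|(\bar x-z)^\perp|\le C|\bar x-z|^2$. Hence $|(x-z)^\perp|\le\rho(x)+C|x-z|^2$, and for $0\le j\le J$
$$|x-y_j|^2=|x-z|^2+\rho(y)^2-2(x-z)^\perp\cdot(y_j-z)=\big(|x-z|^2+\rho(y)^2\big)\big(1+O(\mu)\big).$$
Using $\sum_jc_j=0$ once more we get \eqref{K3}.

\medskip
\noindent\emph{Step 3: Proof of \eqref{Kint}.} Fix $x\in\Omega$ and split $\Omega$ into three regions.

Where $R<d(y)/2$ we have $d(y)\asymp d(x)$ and $R<d(x)$. By \eqref{K1} and $\eta\le1$, this region contributes at most $C$.

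Where $d(y)/2\le R\le\rho(x)/4$ we have $\rho(y)\ge\rho(x)/2$, hence $\rho(y)/d(y)\ge\rho(x)/(4R)\ge1$. By \eqref{K2} the contribution is at most
$$C\int_0^{\rho(x)/4}\Big(1+\log\frac{\rho(x)}{4R}\Big)^{-3/2}\frac{dR}R\le C.$$

In the remaining region $R\ge d(y)/2$ and $R>\rho(x)/4$, so $d(y)\le\rho(y)\le5R$. The geometric mean of \eqref{K2} and \eqref{K3} gives
$$\frac{|K(x,y)|}{d(y)^n}\le\frac C{R^n}\,\frac{d(y)}R\Big(\rho(y)^{1/2}+\frac{\rho(x)^{1/2}}{\rho(y)^{1/2}}\Big)\le\frac C{R^n}\Big(R^{1/2}+\frac{\rho(x)^{1/2}}{R^{1/2}}\Big).$$
The integral of the right-hand side over $\{\rho(x)/4<R\le1\}$ is bounded independently of $x$. \hfill$\square$

\section{Proof of Theorem \ref{trm1}}

By Theorem \ref{trm2} it is enough to find one bounded solution to \eqref{eq0}. Since $Q$ is bounded and $L^\infty(\Omega)\subset X$, for $\lambda$ large the map
$$\psi\mapsto e^{-n\lambda}\,\mathcal K(Qe^{n\psi})$$
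is a contraction of the unit ball of $L^\infty(\Omega)$. If $\psi$ is its fixed point, then $u_0:=\psi-\lambda$ is a bounded solution to \eqref{eq0}. \hfill$\square$

\section{Applications and open questions}

\paragraph{Spherical caps}

Take $\Omega=B_R(0)$ and $u_0(x)=\log\frac2{1+|x|^2}$ in Theorem \ref{trm2}. We find that for $m\ge m_0$ the round metric on a spherical cap, however large, is a $C^\infty_{\loc}$ limit of \emph{complete} conformal metrics on the same cap, all with $Q$-curvature $(n-1)!$. When $m$ is odd this is the sign opposite to the hyperbolic one.

\paragraph{Oscillation near the boundary}

The oscillating behavior of our solutions cannot be avoided in general.

\begin{prop}\label{mean} Let $m\ge1$, $\Omega=B^n$ and $(-1)^mQ\le0$. Then the averages $\bar u(R)$ over $\{|x|=R\}$ of any smooth solution $u$ to \eqref{eq0} are bounded from above for $R<1$. In particular $u$ does not tend to $+\infty$ at the boundary, and $u$ cannot be both radial and complete.
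\end{prop}

\begin{proof}
We use the radial comparison from the proof of \cite[Lemma 5]{Mar}. Let $P$ be the polynomial in $|x|^2$ of degree at most $m-1$ with $\Delta^jP(0)=\Delta^ju(0)$ for $j<m$, and set $f:=\bar u-P$. Then $\Delta^mf\le0$ and $\Delta^jf(0)=0$ for $j<m$. A smooth radial superharmonic function which vanishes at the origin is non-positive. Applying this successively to $\Delta^{m-1}f,\dots,\Delta f,f$ gives $\bar u\le P$. If $u$ is radial, it is then bounded from above and the radii have finite length.
\end{proof}

\paragraph{Low dimensions}

What is the smallest $m$ for which Theorem \ref{trm1} holds? It fails for $m=1$. Our method does not reach $m=2$. Indeed, if a periodic, decaying biharmonic function satisfied $p=1$ and $\nabla p=0$ on a curve like $\Sigma$, then integrating $(1-p)\Delta^2p$ over one period of the region above the curve would give $\Delta p=0$, hence $p\equiv1$. We do not know whether $B^4$ has a complete conformal metric of constant negative $Q$-curvature, or whether $B^6$ has one of constant positive $Q$-curvature.

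\paragraph{The whole space}

Lemma \ref{kernel} uses the exterior of $\Omega$ in an essential way, and our results say nothing about $\Omega=\R^n$. For odd $m\ge3$, is there a complete conformal metric on $\R^{2m}$ with $Q$-curvature identically equal to $(2m-1)!$? By Theorem D such a metric would have infinite volume.

\end{document}
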